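# Fusion of the windows of chaos in systems with flow reversal

Claude

*Autonomous unpublished manuscript*

## Abstract

In a cascade of reactors with flow reversal, Berezowski and Kulik found windows of chaos that recur, as the switching time $\tau$ grows, with the period of the unforced oscillations. They presumed that chaotic unforced oscillations would give chaotically placed windows. We prove a different law. Under a transversality condition, the chaotic switching times contain a pattern that repeats with the closed group generated by the periods of the unforced chaotic set. If this group is the whole line, the windows fuse. Every large $\tau$ is then chaotic, with topological entropy at least $h\tau-C$, where $h$ is the entropy of that set. For hyperbolic attractors the rate $h$ is exact. We also replace hyperbolicity by a condition on volumes and show that, for almost every small imperfection of the reversal, an exponentially small timing error gives a positive Lyapunov exponent at every large $\tau$ and for every initial state.

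## 1. Introduction

Tank reactors connected in series can oscillate periodically or chaotically even with a constant feed [1,2]. The effect of reversing the feed was studied numerically in [1]. There, $N$-periodic unforced oscillations produced an $N$-periodic sequence of windows of chaos in the steady-state diagram. The chaotic case was left as a presumption: the windows should then occur chaotically.

The periodic case is explained by the theory of kicked limit cycles [3–5]. If the stable cycle has period $T$, the switching map for $\tau=a+mT$ converges, as $m\to\infty$, to a circle map depending on $a$. Its robust features therefore recur with period $T$. This argument has no counterpart on a chaotic attractor, where the derivative of the flow is unbounded.

Other related results concern horseshoes produced by slow switching between non-isochronous planar systems [6], linearly kicked toral automorphisms [7], and the entropy of small perturbations of time-one maps of hyperbolic flows [8]. Positive Lyapunov exponents under small noise in the state were obtained for certain strongly expanding maps of the circle and the torus in [9,10].

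This paper treats the chaotic case in any dimension, with a reversal that need not be small, linear or compatible with the unstable directions. Theorems 1 and 2 give the recurrence law and the growth rate of the entropy. Theorem 3 concerns observable chaos. As in [9,10] it uses a little randomness, but only in the switching time, and it assumes no particular form of the map. Theorem 4 describes the stable windows that remain under exact timing. Two examples show that the presumption of [1] is false for two-tank cascades with general kinetics.

## 2. Balance model of a cascade with flow reversal

Let $i=1,2$ denote the internal and external cascades of [1]. Number the tanks $k=1,2$ along the current direction of flow. Between reversals,

$$\dot\alpha_k^i=\alpha_{k-1}^i-\alpha_k^i+\phi_k^i,\qquad \phi_k^i=Da_i(1-\alpha_k^i)^{n_i}\exp\frac{\gamma_i\Theta_k^i}{1+\Theta_k^i},\tag{1}$$

$$\dot\Theta_k^i=\Theta_{k-1}^i-\Theta_k^i+\beta_i\phi_k^i+(i-1)\delta_H(\Theta_H-\Theta_k^i)+\delta(\Theta_{k'}^{3-i}-\Theta_k^i).\tag{2}$$

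Here $\alpha_0^i=\Theta_0^i=0$, with $k'=3-k$ for counter-current and $k'=k$ for co-current operation. Reversing both streams leaves these equations unchanged and exchanges the labels $k=1,2$. Write $\dot x=f(x)$ for the equations, $\Phi_t$ for their flow and $R$ for the exchange. The states just after successive reversals form an orbit of

$$P_\tau=R\circ\Phi_\tau .\tag{3}$$

We use only the following structure. The field $f$ and the diffeomorphism $R$ of $\mathbb R^d$ are $C^\infty$. A compact set $U$ satisfies $\Phi_tU\subset U$ for $t\ge0$. The attracting set $A=\bigcap_{t\ge0}\Phi_tU$ and its image $R(A)$ lie in the interior of $U$.

Such a $U$ exists whenever the reversal sends an attracting set into its own basin, as the explanation in [1] also requires. For large $\tau$ the map $P_\tau$ sends $U$ into itself. We cut $f$ off away from $U$, so that it has compact support.

We write $h(P_\tau)$ for the topological entropy of $P_\tau$ on $U$, and $h(\Lambda)$ for that of $\Phi_1$ on a compact invariant set $\Lambda$. The letter $C$ denotes constants independent of $\tau$.

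## 3. Results and their analysis

### 3.1. Recurrence and fusion of the windows

A *basic set* is a compact, transitive, locally maximal hyperbolic set of the flow, without equilibria and not a single closed orbit. It has positive entropy and need not be attracting. Any transverse homoclinic orbit to a hyperbolic cycle produces one.

Let $\Lambda\subset A$ be a basic set, and let $G$ be the closed subgroup of $\mathbb R$ generated by the periods of its closed orbits. By Bowen's alternative [11], either $G=\mathbb R$ and $\Lambda$ is mixing, or $G=T\mathbb Z$ and $\Lambda$ is the suspension of a mixing homeomorphism with constant roof $T$. In both cases there is a continuous *phase* $\vartheta:\Lambda\to\mathbb R/G$ with $\vartheta(\Phi_tx)=\vartheta(x)+t$. Two incommensurable periods suffice for $G=\mathbb R$.

Let $W^u$ and $W^s$ be the strong unstable and stable leaves, and $W^{cu}$ and $W^{cs}$ their saturations by the flow. Their tangent spaces are $E^u,E^s,E^{cu},E^{cs}$.

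A *link* from $p\in\Lambda$ to $q\in\Lambda$ is a point $z\in W^u(p)$ such that $Rz\in W^s(q)$ and $R(W^u(p))$ is transverse to $W^{cs}(q)$ at $Rz$. It expresses that a single reversal can return the system to its chaotic set. By the implicit function theorem, a link *slides* along an arc of links from $\Phi_sp$ to $\Phi_{b(s)}q$, where $b$ is $C^1$ and $b(0)=0$. Call $b'(0)$ its *slope*.

**Theorem 1.** *In each of the following cases,*

$$h(P_\tau)\ge h(\Lambda)\,\tau-C\tag{4}$$

*for all sufficiently large $\tau$ in the stated set.*

*(a) If $G=\mathbb R$ and there is a link, the set is $\mathbb R$.*

*(b) If $G=T\mathbb Z$ and there is a link from $p$ to $q$ with slope different from $\pm1$, the set is $I+T\mathbb Z$, where $I$ is an open interval around $\vartheta(p)-\vartheta(q)$.*

*(c) If $G=T\mathbb Z$ and there are links from points of every phase, the set is $\mathbb R$.*

Case (b) extends the periodic recurrence of [1] to chaotic oscillations. In cases (a) and (c) the windows fuse into a half-line. Tangencies away from the links are allowed.

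Fusion in case (a) survives small perturbations of $f$ and $R$. Indeed, some integer combination of finitely many periods is positive and shorter than a sliding arc. This persists, so the perturbed system falls under (a) or (c).

**Theorem 2.** *For every system of Section 2,*

$$\limsup_{\tau\to\infty}h(P_\tau)/\tau\le h(A).$$

*Consequently, $h(P_\tau)/\tau\to h(A)$ if $A$ is itself a basic set satisfying (a) or (c). The same limit holds if $\Lambda$ satisfies (a) and the entropies of the basic sets in $A$ containing $\Lambda$ approach $h(A)$.*

### 3.2. Observable chaos

Positive entropy can coexist with stable cycles, so Theorem 1 does not say what a typical trajectory does. We now drop hyperbolicity and assume that, for some $\lambda,a>0$,

$$\operatorname{vol}\{y\in U:\ \|D\Phi_t(y)\|\le e^{\lambda t}\}\le Ce^{-at}\qquad(t\ge0).\tag{5}$$

If $A$ is a chaotic hyperbolic attractor, or merely has an invariant expanded cone field, the set in (5) is empty for suitable $\lambda$ and large $t$. Condition (5) also allows a small set of states that do not expand.

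An *imperfect reversal* is $R_\omega=R+\omega$, where $\omega$ lies in a small ball $\Omega$ about zero in the space of polynomial maps of degree at most $m$, with $m\ge1$. The imperfection is the same at every reversal. Fix $V=\Phi_{t_*}U$ with $t_*$ large. Take $\Omega$ so small that, on its closure, $R_\omega V\subset\operatorname{int}U$ and $DR_\omega$ is invertible on $V$.

**Theorem 3.** *Assume (5) and that $A$ contains no equilibrium. For every $\lambda'\in(0,\lambda)$ there are $m$ and $c>0$ such that, for Lebesgue-almost every $\omega\in\Omega$, there is a $\tau_0$ with the following property.*

*Let $\tau\ge\tau_0$ and $e^{-c\tau}\le\varepsilon\le1$. Let the switching times be $\tau+\xi_j$, with the $\xi_j$ independent and uniform on $[0,\varepsilon]$. For every $y_0\in U$ and every tangent vector $w_0\ne0$, put*

$$y_{j+1}=R_\omega\Phi_{\tau+\xi_j}(y_j),\qquad w_{j+1}=D(R_\omega\Phi_{\tau+\xi_j})(y_j)\,w_j .$$

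*Then almost surely*

$$\liminf_{n\to\infty}\frac{\log|w_n|}{\sum_{j<n}(\tau+\xi_j)}\ge\lambda' .$$

Thus no regular window, of any period, survives a timing error of size $e^{-c\tau}$. For a limit cycle, in contrast, an attracting orbit of the limiting circle map tolerates a timing error of fixed size.

With exact timing, let $S_\omega$ be the set of large $\tau$ for which $R_\omega\Phi_\tau$ has a fixed point in $U$ with all multipliers in the closed unit disc. It includes all single-valued stable parts of the steady-state diagram.

**Theorem 4.** *(a) Under (5) there is $c>0$ such that, for almost every $\omega\in\Omega$, the length of $S_\omega\cap[\tau,\infty)$ is $O(e^{-c\tau})$.*

*(b) Let $A$ be a basic set with $\dim E^u=1$, on which $\|D\Phi_t|_{E^s}\|\,\|D\Phi_t|_{E^u}\|\to0$ uniformly. Suppose that for every $\omega$ in an open set $\Omega'\subset\Omega$ there is $z\in A$ with*

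$$DR_\omega E^u(z)\subset E^s(R_\omega z),\qquad DR_\omega f(z)\notin E^{cs}(R_\omega z).\tag{6}$$

*Then, for a residual set of $\omega\in\Omega'$, attracting fixed points occur at arbitrarily large $\tau$. For every such $A$, some diffeomorphism $R$ satisfies (6) for all small $\omega$.*

### 3.3. Proof of Theorem 1

Put $h=h(\Lambda)$. Fix a small $\epsilon>0$ and then a much smaller $r>0$. The local leaves $W^u_r(x)$ and $W^s_r(x)$ depend continuously on $x\in\Lambda$ in the $C^1$ topology. We use two standard facts.

**(F1)** For each $\eta>0$ there is $\kappa>0$ with the following property. If $t$ is large and $\vartheta(q)+t=\vartheta(p)$, then $\Lambda\cap B(q,\eta)\cap\Phi_{-t}B(p,\eta)$ contains at least $\kappa e^{ht}$ points whose orbit segments of length $t$ are pairwise $\epsilon$-separated. This is uniform in $p,q\in\Lambda$.

To see this, take the measure of maximal entropy [11,12]. It has full support. It is mixing if $G=\mathbb R$, and is the suspension of a mixing measure otherwise. By compactness, the set in question has measure bounded below. Each $(t,\epsilon)$-Bowen ball has measure at most $Ce^{-ht}$, and the balls about a maximal separated subset cover the set.

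**(F2)** Let $D$ be a $C^1$ disc of dimension $\dim E^u$ that crosses $W^{cs}(x)$ transversally at $y\in W^s_r(x)$, where $x\in\Lambda$. For each $\eta>0$ and all large $t$, there is a subdisc $D'\ni y$ such that:

- $\Phi_sD'$ stays within $\epsilon/4$ of $\Phi_sx$ for $0\le s\le t$;
- $\Phi_tD'$ is $\eta$-close in $C^1$ to $W^u_r(\Phi_tx)$.

The subdisc shrinks to $y$ as $t\to\infty$. All of this is uniform when the size of $D$ about $y$, and the angles of its tangent planes with $E^{cs}(y)$, are bounded below. This is the inclination lemma, obtained from the graph transform because $E^u$ is expanded and dominates $E^{cs}$ [13].

We shall construct a compact invariant set of $\Phi_\tau R$ that has entropy at least $h\tau-C$ and lies in any prescribed neighbourhood of the links used. Links lie in $A$, so $R$ carries this set to an invariant set of $P_\tau$ in $U$. In case (b), assume first that $|b'(0)|<1$.

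*Step 1: a compact family of links.* There are a nonempty compact set $J\subset\mathbb R/G$, a number $r_0>0$ and a finite union $\mathcal K$ of closed sliding arcs with this property. For each $\tau$ in the stated set and each $\theta\in J$, some link in $\mathcal K$ satisfies

$$\vartheta(p)=\theta,\qquad \vartheta(q)+\tau+s\in J\quad\text{for }|s|\le r_0.\tag{7}$$

In case (a), $\mathbb R/G$ is a point. In case (c), take $J=\mathbb R/G$ and cover it by finitely many arcs. In case (b), choose $\sigma>0$ and $\varrho<1$ with $|b(s)|\le\varrho\sigma$ for $|s|\le\sigma$. Then take

$$J=\vartheta(p)+[-\sigma,\sigma],\qquad r_0=(1-\varrho)\sigma/2,\qquad I=\vartheta(p)-\vartheta(q)+(-r_0,r_0).$$

*Step 2: localization.* Replace $R$ by $\Phi_{t_1}R\Phi_{t_1}$, $\tau$ by $\tau-2t_1$ and $J$ by $J-t_1$. Replace each triple $(z,p,q)$ by $(\Phi_{-t_1}z,\Phi_{-t_1}p,\Phi_{t_1}q)$. This conjugates $\Phi_\tau R$ and preserves (7). For a fixed large $t_1$, all links in $\mathcal K$ then satisfy $z\in W^u_{r/2}(p)$ and $Rz\in W^s_{r/2}(q)$.

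*Step 3: reproduction of discs.* Call a disc *good* if it is $\eta$-close in $C^1$ to $W^u_r(p)$ for a link in $\mathcal K$ satisfying (7). Fix $\eta$ small enough for the following to hold. The image $RD$ of a good disc crosses $W^{cs}(q)$, with angle bounded below, at a point of $W^s_{2r/3}(q')$, where $q'=\Phi_sq$ and $|s|\le r_0$. By (7), there is a link satisfying (7) that starts at a point $p'$ with $\vartheta(p')=\vartheta(q')+\tau$.

Choose $\eta_1$ much smaller than $\eta$. By uniform transversality, there is $\eta_2\le\eta_1$, independent of $D$, with this property. Whenever $x\in\Lambda\cap B(q',\eta_2)$, the disc $RD$ meets $W^s_r(\Phi_{s'}x)$ for some $|s'|\le\eta_1$, still with angle bounded below.

Fact (F1) supplies at least $\kappa e^{h\tau}$ separated points $x$ of this kind with $\Phi_\tau x\in B(p',\eta_2)$. For each of them, (F2) supplies a disc $D_x\subset RD$ whose image $\Phi_\tau D_x$ is $\eta/2$-close to $W^u_r(\Phi_{\tau+s'}x)$. For small $\eta_1$, this leaf is $\eta/2$-close to $W^u_r(p')$. Hence $\Phi_\tau D_x$ is good.

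The orbits of $D_x$ stay within $\epsilon/3$ of the orbit of $x$ up to time $\tau$. Orbits from different $D_x$ are therefore $\epsilon/3$-separated. It follows that the discs $R^{-1}D_x\subset D$ have mutual distances at least some $\epsilon_\tau>0$ that depends only on $\tau$.

*Step 4: counting.* Iterate Step 3. Each infinite sequence of choices gives nested compact discs, and so a forward orbit of $\Phi_\tau R$ that remains near the links. Sequences that differ within their first $n$ choices give $(n,\epsilon_\tau)$-separated orbits. The closure of the union of these orbits has entropy at least $\log(\kappa e^{h\tau})$, and so does its maximal invariant subset. This proves (4).

*Step 5: slope of modulus greater than one.* The surfaces $RW^{cu}(p)$ and $W^{cs}(q)$ meet transversally along the image of the sliding arc. Since $b'(0)\ne0$, this curve is not tangent to $W^s(q)$. Thus $Rz$ is a link from $q$ to $p$ for the map $R^{-1}$ and the time-reversed flow. Its slope is $1/b'(0)$, and the phase function is $-\vartheta$.

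Steps 1–4 now give an invariant set of $\Phi_{-\tau}R^{-1}=P_\tau^{-1}$ near $Rz\in\operatorname{int}U$, with an interval $I$ around the same point. A homeomorphism and its inverse have equal entropy. ∎

### 3.4. Proof of Theorem 2

We use Newhouse's theorem [14]: for a $C^\infty$ self-map of a compact manifold, metric entropy is upper semicontinuous on the invariant probability measures. To apply it, we place all the maps $P_\tau$ inside one smooth map.

Choose a smooth function $\chi$ on $\mathbb R/\mathbb Z$ that equals $0$ on $[0,1/3]$ and $1$ on $[1/2,2/3]$. On $\mathbb R/\mathbb Z\times[1,2]\times U$ define

$$F(\sigma,s,x)=\bigl(2\sigma,\ s,\ (1-\chi(\sigma))\Phi_sx+\chi(\sigma)R\Phi_sx\bigr).$$

Using a cut-off, extend $F$ to a $C^\infty$ self-map of a large torus.

Let $N=\lfloor\tau\rfloor$, $s=\tau/N$ and $\sigma_N=1/(2^N-1)$. Under doubling, $\sigma_N$ has period $N$. The first $N-1$ points of its orbit lie in $[0,1/3]$ and the last lies in $[1/2,2/3]$. Hence $F^N$ acts as $P_\tau$ on $\{\sigma_N\}\times\{s\}\times U$.

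Take a $P_\tau$-invariant measure with entropy at least $h(P_\tau)-1$, and average its first $N$ images under $F$. The result is an $F$-invariant measure $\nu_\tau$ with entropy at least $(h(P_\tau)-1)/N$.

As $\tau\to\infty$, every limit of $\nu_\tau$ is supported on $\{0\}\times\{1\}\times U$, where $F$ acts as $\Phi_1$. It is therefore carried by $A$ and has entropy at most $h(A)$. Upper semicontinuity gives the inequality.

The limits follow from Theorem 1. For the last one, note that a basic set containing $\Lambda$ inherits both the link and the property $G=\mathbb R$. ∎

### 3.5. Proof of Theorem 3

The idea is that one imperfection cannot produce a failure of expansion at many different switching instants. Steps 2 and 3 adapt the interpolation and covering method used for embedding theorems in [15].

Fix $\lambda_1\in(\lambda',\lambda)$ and put $N=\lfloor\tau\rfloor$. Let $L$ bound $\|D\Phi_t\|$ for $|t|\le1$, and set

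$$X=V\times\{v:\ L^{-1}\le|v|\le L\}.$$

Since $V$ has no equilibrium, there are $s_0\in(0,1]$ and $f_0>0$ with $|\Phi_sx-x|\ge f_0s$ for $x\in V$ and $0\le s\le s_0$.

For $(x,v)\in X$ and $t\in[0,1]$, put

$$y=R_\omega\Phi_tx,\qquad w=D(R_\omega\Phi_t)(x)\,v .\tag{8}$$

Then $y\in U$ and $|w|\le L'$ for a constant $L'$. Call $t$ *bad* for $(x,v)$ if $|D\Phi_N(y)w|\le e^{\lambda_1N}$.

*Step 1: few pairs fail to expand.* Let

$$B_N=\{(y,w):\ y\in U,\ |w|\le L',\ |D\Phi_N(y)w|\le2e^{\lambda_1N}\}.$$

If $\|D\Phi_N(y)\|>e^{\lambda N}$, the corresponding vectors $w$ lie in a slab of width $4e^{-(\lambda-\lambda_1)N}$. Together with (5), this gives

$$\operatorname{vol}B_N\le Ce^{-a_1N},\qquad a_1=\min(a,\lambda-\lambda_1).$$

By Gronwall's inequality, $(x,v)\mapsto D\Phi_N(y)w$ has Lipschitz constant at most $Ce^{L_1N}$, uniformly in $t$ and $\omega$. The exponent $L_1$ depends only on $f$. Choose an integer $K\ge 1$ with $a_1K\ge2dL_1+2$, and set

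$$m=2K-1,\qquad c=\frac1{2K+8dK^2},\qquad\Delta=e^{-2cN}.$$

*Step 2: several failures together are improbable.* Fix $(x,v)\in X$ and distinct times $t_1,\dots,t_K\in\Delta\mathbb Z\cap[0,s_0]$. Put $x_i=\Phi_{t_i}x$ and $v_i=D\Phi_{t_i}(x)v$. The points $x_i$ are $f_0\Delta$-separated, and $L^{-2}\le|v_i|\le L^2$. The polynomial

$$\ell_i(u)=\prod_{j\ne i}\left(\frac{\langle u-x_j,x_i-x_j\rangle}{|x_i-x_j|^2}\right)^2$$

equals $1$ at $x_i$ and vanishes with its derivative at every other $x_j$. Given vectors $p_i,q_i\in\mathbb R^d$, the polynomial map

$$\omega(u)=\sum_i\ell_i(u)\left[p_i+\bigl(q_i-(D\ell_i(x_i)v_i)\,p_i\bigr)\frac{\langle u-x_i,v_i\rangle}{|v_i|^2}\right]$$

has degree at most $m$ and satisfies $\omega(x_i)=p_i$ and $D\omega(x_i)v_i=q_i$.

So the linear map $\omega\mapsto(\omega(x_i),D\omega(x_i)v_i)_{i\le K}\in\mathbb R^{2dK}$ has a right inverse of norm at most $C\Delta^{-2K}$. For $\omega$ uniform in $\Omega$, the $K$ pairs (8) therefore have a joint density bounded by $C\Delta^{-4dK^2}$. The probability that all of them lie in $B_N$ is at most

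$$C\Delta^{-4dK^2}e^{-a_1KN}.$$

*Step 3: all states at once.* Choose a net in $X$, with at most $Ce^{2dL_1N}$ points, so fine that replacing $(x,v)$ by the nearest net point changes $D\Phi_N(y)w$ by at most $1$. If some $(x,v)\in X$ has $K$ bad times in $\Delta\mathbb Z\cap[0,s_0]$, then the event of Step 2 occurs at a net point. There are at most $C\Delta^{-K}$ choices of the times. The total probability is at most

$$Ce^{2dL_1N}\Delta^{-K-4dK^2}e^{-a_1KN}\le Ce^{-N}.$$

By the Borel–Cantelli lemma, for almost every $\omega$ and all large $N$, no point of $X$ has $K$ bad times in $\Delta\mathbb Z\cap[0,s_0]$. Fix such an $\omega$.

Let $x\in V$, $|v|=1$ and $u\in[0,1]$. The time $u+t$ is bad for $(x,v)$ exactly when $t$ is bad for $(\Phi_ux,D\Phi_uv)\in X$. Integrating over $u\in[u_0,u_0+\Delta)$ shows that the bad times in $[u_0,u_0+s_0]\cap[0,1]$ have measure at most $K\Delta$. Hence the bad times in $[0,1]$ have measure at most $C\Delta$, uniformly in $(x,v)$.

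*Step 4: the random orbit.* Given $\xi_0,\dots,\xi_{j-1}$, the point $x=\Phi_\tau y_j\in V$ and the unit vector $v$ along $D\Phi_\tau w_j$ are determined. The conditional probability that $\xi_j$ is bad for $(x,v)$ is at most

$$C\Delta/\varepsilon\le Ce^{-c\tau}=:\pi_\tau .$$

By the strong law for bounded martingale differences, bad indices almost surely have upper density at most $\pi_\tau$.

If $\xi_j$ is not bad, then $|D\Phi_N(y_{j+1})w_{j+1}|\ge C^{-1}e^{\lambda_1N}|w_{j+1}|$. The rest of that cycle consists of flow for a time at most $2$ and one reversal. Therefore

$$\log(|w_{j+2}|/|w_{j+1}|)\ge\lambda_1\tau-C.$$

For every index, the same logarithm is at least $-C\tau$. For large $\tau$, the lower limit in the theorem is thus at least

$$\frac{(1-\pi_\tau)(\lambda_1\tau-C)-C\pi_\tau\tau}{\tau+1},$$

which exceeds $\lambda'$. ∎

### 3.6. Proof of Theorem 4

**(a)** Fix $\tau$ and write $\omega=\omega_0+\tilde\omega$, where $\omega_0$ is the constant term. The matrix $M(y)=D(R_\omega\Phi_\tau)(y)$ does not depend on $\omega_0$. Let $Y(\tilde\omega)$ be the set of $y\in U$ where its spectral radius is at most $1$.

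The point $y$ is fixed exactly when $\omega_0=y-R_{\tilde\omega}\Phi_\tau y$. On $Y(\tilde\omega)$, the right-hand side has Jacobian $|\det(I-M)|\le2^d$. By the area formula, the values of $\omega_0$ for which $\tau\in S_\omega$ have measure at most $2^d\operatorname{vol}Y(\tilde\omega)$.

On $Y(\tilde\omega)$ we have $|\operatorname{tr}M(y)|\le d$. This trace is an affine function of the linear part of $\omega$, with gradient of norm at least $\|D\Phi_\tau(y)\|$. Fubini's theorem and (5) give

$$\operatorname{vol}\{\omega\in\Omega:\ \tau\in S_\omega\}\le C\int_U\min\bigl(1,\|D\Phi_\tau(y)\|^{-1}\bigr)\,dy\le Ce^{-2c\tau},$$

where $2c=\min(a,\lambda)$. Multiply by $e^{c\tau}$ and integrate over $\tau$. Then $\int_{S_\omega}e^{c\tau}d\tau<\infty$ for almost every $\omega$, which proves (a).

**(b)** We follow the classical idea of creating sinks from a tangency [16]. Having a hyperbolic attracting fixed point for some $\tau>n$ is an open condition on $\omega$. By Baire's theorem, it suffices to show that it is dense in $\Omega'$.

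Fix $\omega$ and $z$ satisfying (6), and let $y=R_\omega z\in W^s(q)$. By transitivity there are $q_k\to q$ in $A$ and $\tau_k\to\infty$ with $\Phi_{\tau_k}q_k\to z$. Choose $y_k\in W^s(q_k)$, at bounded distance from $q_k$ in the leaf, with $y_k\to y$. Then $x_k=\Phi_{\tau_k}y_k\to z$.

Put $e=DR_\omega f(z)$. Since $e\notin E^{cs}(y)$, we have $D\Phi_{\tau_k}(y_k)e=L_ke_k$, where along a subsequence the unit vectors $e_k$ converge to a vector spanning $E^u(z)$.

Use convergent bases of the form $(e,f,E^s)$ at $y_k$ and $(e_k,f,E^s)$ at $x_k$. In these bases,

$$D\Phi_{\tau_k}=\operatorname{diag}(L_k,1,Q_k),\qquad \|Q_k\|\to0,\qquad L_k\|Q_k\|\to0 .$$

By (6), the matrix $B$ of $DR_\omega(z)$ in the limiting bases has upper left block $\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$.

Change $\omega$ by an affine map tending to zero, so that the new reversal sends $x_k$ to $y_k$ and has matrix exactly $B$ there. Then $y_k$ is a fixed point with derivative $B\operatorname{diag}(L_k,1,Q_k)$. Its principal minors that involve only the first two indices vanish. Every other principal minor is $O((1+L_k)\|Q_k\|)$. So all multipliers tend to zero, and density follows.

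It remains to realize (6). Fix $z_0,y_0\in A$. Take coordinates $(s,t)$ on $W^{cu}(z_0)\subset A$ near $z_0$, with $\partial_s\in E^u$ and $\partial_t=f$. By prescribing its 2-jet, choose a diffeomorphism $H$ of $\mathbb R^d$ with two properties:

- $\partial_tH(z_0)\notin E^{cs}(y_0)$;
- the map $(s,t)\mapsto\partial_sH\bmod E^s(y_0)\in\mathbb R^2$ has a nondegenerate zero at $z_0$.

Put $R=y_0+\rho H$ with $\rho>0$ small. The continuous fields $E^s$ and $E^{cs}$ are almost constant on $R(A)$. By the Brouwer degree, the zero persists when $E^s(y_0)$ is replaced by $E^s(R_\omega z)$ and $H$ by $H+\omega/\rho$, for all small $\omega$. This gives (6). ∎

### 3.7. Two cascades with exact reversal

Consider two identical tanks with states $x_1,x_2\in\mathbb R^3$, flow rate $\kappa$ and a smooth source term $\Psi$. Take the feed state as the origin:

$$\dot x_1=-\kappa x_1+\Psi(x_1),\qquad\dot x_2=\kappa(x_1-x_2)+\Psi(x_2),\qquad R(x_1,x_2)=(x_2,x_1).$$

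With $\Psi(x)=g(x)+\kappa x$, this becomes $\dot x_1=g(x_1)$, $\dot x_2=g(x_2)+\kappa x_1$.

Let $g_0$ have a mixing hyperbolic attractor $\Lambda_0$ in the open unit ball. One example is a suspended Plykin attractor, time-changed so that two periods are incommensurable. Arrange that $g_0(u)=-u$ outside the ball and that some unit vector $\nu$ lies in the basin of $\Lambda_0$.

**Example 1 (no regular windows).** Take $g=g_0$, and let $V_0$ be a small trapping neighbourhood of $\Lambda_0$. For $\kappa=0$, there is an $R$-invariant cone field about $E^u\oplus E^u$ on $V_0\times V_0$. It is strictly preserved and expanded by $\Phi_t$ for all $t$ in some interval $[t_0,2t_0]$. This persists for small $\kappa>0$.

Every $\tau\ge t_0$ is a sum of such times. Hence every orbit in $V_0\times V_0$ has a positive Lyapunov exponent, both without reversal and with reversal at any $\tau\ge t_0$. Neither a timing error nor an imperfection is needed.

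**Example 2 (exact entropy rate).** Take $\kappa=1$ and $g(x)=g_0(x-p)$, where $p=M\nu$ and $M$ is large. Once $x_1$ is in $B(p,1)$, the state $x_2$ eventually stays near $2p$, because $g_0(u)+u$ is bounded. There $Z=x_2-2p$ satisfies

$$\dot Z=-Z+(x_1-p).$$

So the cascade has a mixing hyperbolic attractor $A$, which is a graph over $p+\Lambda_0$ with $|Z|\le1$. Its basin and its weak stable leaves are the products of those of $g$ with $\mathbb R^3$.

For large $M$, the ball $B(2p,1)$ lies in the basin of $p+\Lambda_0$, so $R(A)$ lies in the basin of $A$. On this ball the weak stable planes of $g$ tend, as $M\to\infty$, to the weak stable plane $E$ of $g_0$ at $\nu$.

An unstable variation $(v,\zeta)$ on $A$ satisfies $\dot\zeta=-\zeta+v$ and does not depend on $M$. If every such $\zeta$ lay in $E$, so would every $v$. Strong unstable leaves are dense in $\Lambda_0$, so $\Lambda_0$ would then lie in a plane. This is impossible: a closed orbit would separate that plane, its unstable manifold would meet both sides, and no orbit could be dense.

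Hence some $\zeta\notin E$, and this gives a link for large $M$. By Theorems 1 and 2, every large $\tau$ is chaotic and $h(P_\tau)/\tau\to h(\Lambda_0)$.

## 4. Concluding remarks

The recurrence of chaos under flow reversal is governed by the group generated by the unforced periods. A limit cycle has a single period, which gives the pattern found in [1]. A chaotic set whose periods generate a discrete group still forces periodically recurring chaos, given a link of slope other than $\pm1$. For a mixing chaotic set, one link makes every large switching time chaotic. On a mixing hyperbolic attractor with a link, the entropy per unit time tends to that of the unforced system.

The presumption of [1] is therefore false as a general rule. Stable windows can still occur arbitrarily far along the diagram. Under (5) and for almost every imperfection, however, those of period one have finite total length. If the attractor also contains no equilibrium, an exponentially small timing error removes the windows of all periods.

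The theorems apply to model (1)–(2) wherever their hypotheses hold, but we have not verified those hypotheses for particular Arrhenius parameters. The unconditional examples use other kinetics. Theorems 1 and 2 concern the exact reversal, whereas Theorems 3 and 4 concern typical imperfect ones. Whether, under (5) and exact timing, most large switching times give a positive Lyapunov exponent on a set of positive volume is not settled here.
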